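\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\title[Short nilpotent laws and solvable groups]{Short elements in the lower central series\\ are laws for finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We estimate the length of the shortest word in the $n$-th term of the lower central series of a free group that is not a law for a given finitely generated group $G$. This length grows at least like $\exp(n^c)$ for some $c>0$ if and only if $G$ is solvable and virtually nilpotent. We determine the exponent for a family of wreath products that contains a copy of every finite solvable group. We also show that the optimal decay exponent of almost laws for ${\rm SU}(k)$ is an algebraic invariant of word maps.
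\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A non-trivial element in the $n$-th term of the lower central series of a free group has length at least $n/2$, by a theorem of Fox \cite{fox}. The bound was raised to $n$ by Malestein--Putman \cite{mp} and, for $n\geq2$, to $2n$ by Keren \cite{keren}. In the other direction, Elkasapy--Thom \cite{et} found such elements of length $n^{1.4411\ldots+o(1)}$. Elkasapy \cite{elk} lowered the exponent to $1.4404\ldots$ and conjectured that this is optimal.

These short words have a property that was not asked for: they also lie deep in the derived series. They are therefore eventually laws for every solvable group. The Engel words $[\ldots[[a,b],b],\ldots,b]$ behave differently. None of them is a law for ${\rm Sym}(3)$, but their length is exponential in $n$.

In this note we show that, as far as finite groups can see, this is forced. Every sequence of words that descends the lower central series with length $\exp(n^{o(1)})$ is eventually a law in each finite solvable group. We determine all finitely generated groups with this property, and we find the critical length for large families of finite groups. It is $\exp(\Theta(n))$ for ${\rm Sym}(3)$ and $\exp(\Theta(\sqrt n))$ for ${\rm Sym}(4)$, whereas it is at most quadratic for ${\rm Sym}(5)$. We do not decide Elkasapy's conjecture, and we do not improve the bounds quoted in the first paragraph.

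\vspace{0.2cm}

We write $[a,b]=aba^{-1}b^{-1}$, and $\gamma_n(\Gamma)$ and $\Gamma^{(n)}$ denote the lower central and the derived series, with $\gamma_1(\Gamma)=\Gamma^{(0)}=\Gamma$. The $d$-th cyclotomic polynomial is $\Phi_d$, its degree is $\varphi(d)$, and $\omega(d)$ is the number of distinct primes dividing $d$. The notation $f=\Theta(g)$ means $f=O(g)$ and $g=O(f)$. Implied constants may depend on the group under consideration.

\section{Girth of the lower central series relative to a group}
\label{girth}

Throughout, $F$ is a free group of finite rank with a fixed basis and word length $\ell$. For $w\in F\setminus\{e\}$ we put
$$\gamma_F(w):=\max\{n\mid w\in\gamma_n(F)\}.$$
A word $w$ is a \emph{law} for a group $G$ if every homomorphism $F\to G$ kills it. Our object of study is
$$\alpha_G(n):=\min\{\ell(w)\mid w\in\gamma_n(F)\text{ for some $F$, and $w$ is not a law for }G\}.$$
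If $G$ is a non-abelian free group, this is the girth function of \cite{et}, except that any number of variables is allowed. Our lower bounds hold in particular for words in two variables. If $G$ is finite and two-generated, then restricting to two variables changes $\alpha_G$ by at most a factor $|G|$.

For nilpotent $G$ the function $\alpha_G$ is eventually infinite. Otherwise the left-normed commutator $c_n$ in $n$ distinct variables is not a law for $G$. It has length $3\cdot2^{n-1}-2$, so that
\begin{equation}\label{trivial}
\log\alpha_G(n)\leq n.
\end{equation}

For a finite solvable group $Q$, let $s(Q)$ be the least length of a subnormal series of $Q$ all of whose factors have prime power order. This number does not increase on passing to a subgroup. Our main result separates three types of groups.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group that is not nilpotent.
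\begin{enumerate}
\item If $G$ is not solvable, then $\alpha_G(n)\leq4n^2$.
\item If $G$ is solvable but not virtually nilpotent, then $\log\alpha_G(n)=O((\log n)^2)$.
\item If $G$ is solvable and has a nilpotent normal subgroup $N$ of finite index, then there is $c>0$ such that
$$\log\alpha_G(n)\geq c\cdot n^{1/s(G/N)}\quad\text{for all }n\geq2.$$
\end{enumerate}
\end{theorem}

The exponent in (3) is sharp in many cases. Recall that the Fitting subgroup ${\rm Fit}(G)$ of a finite solvable group is its largest nilpotent normal subgroup. The Fitting height is the least length of a normal series with nilpotent factors. For integers $q_1,\ldots,q_h\geq2$ we define the iterated regular wreath products
$$W_1:=\Z/q_1,\qquad W_{i+1}:=(\Z/q_{i+1})[W_i]\rtimes W_i,\qquad W(q_1,\ldots,q_h):=W_h.$$

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item Let $G$ be finite and solvable of Fitting height $h\geq2$. Then $\log\alpha_G(n)=O(n^{1/(h-1)})$. If $s(G/{\rm Fit}(G))=h-1$, then
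$$\log\alpha_G(n)=\Theta(n^{1/(h-1)}).$$
\item Let $G=W(q_1,\ldots,q_h)$, where $h\geq2$ and $\gcd(q_i,q_{i+1})=1$ for $i<h$, and set $s=\omega(q_1)+\cdots+\omega(q_{h-1})$. Then there are $c,C>0$ such that
$$c\cdot n^{1/s}\leq\log\alpha_G(n)\leq C\cdot n^{1/s}(\log n)^3\quad\text{for all }n\geq2.$$
The same holds for the affine group $G={\rm AGL}_1(q)$ of a field with $q\geq3$ elements, with $s=\omega(q-1)$.
\end{enumerate}
\end{theorem}

Part (1) covers ${\rm Sym}(3)$ and ${\rm Sym}(4)$. By the Kaloujnine--Krasner theorem, every finite solvable group embeds in one of the wreath products in (2). Part (2) also shows that neither the Fitting height nor the derived length determines the exponent. For the metabelian groups ${\rm AGL}_1(5)$, ${\rm AGL}_1(7)$ and ${\rm AGL}_1(31)$ it is $1$, $1/2$ and $1/3$ respectively.

Several ideas in the proofs have precedents. An integer polynomial of small height with a zero of high order at $1$ is forced to vanish at other roots of unity; see Bombieri--Vaaler \cite{bv} and Boyd \cite{boyd}. Our lower bound is a non-commutative form of this phenomenon. It treats one prime at a time, as in the simulation of bounded-depth circuits by Beigel--Tarui \cite{bt}. The exponent $1/\omega(q)$ is familiar from the work of Barrington--Beigel--Rudich \cite{bbr} on polynomials modulo composite numbers. Lemma \ref{doubling} adapts a recursion that Dud\'\i k--Schulman \cite{ds} used for positive words.

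The upper bounds are proved in Section \ref{construction}, where the main work is Proposition \ref{cyclotomic}. All lower bounds come from Theorem \ref{transfer}.

\section{The constructions}
\label{construction}

Two of the upper bounds need only nested commutators. The word in $2^r$ variables that defines solvability of length at most $r$ has length $4^r$ and lies in $\gamma_{2^r}(F)$. Choosing $n\leq2^r<2n$ proves Theorem \ref{main}(1).

Next fix $m\geq2$, put $v_1=c_m$, and obtain $v_{i+1}$ by evaluating $c_m$ at $m$ copies of $v_i$ in disjoint sets of variables. Then $v_i\in\gamma_{m^i}(F)$ and $\ell(v_i)\leq2^{(m+1)i}$. The values of $v_i$ in $G$ generate the subgroup $G_i$ given by $G_0=G$ and $G_{i+1}=\gamma_m(G_i)$. Indeed, these values form a normal subset, and $\gamma_m$ of a group is normally generated by the values of $c_m$ on any generating set. If $G$ has Fitting height $h$, then $G_{h-1}\neq\{e\}$. Taking $m=\lceil n^{1/(h-1)}\rceil$ gives the upper bound in Theorem \ref{sharp}(1).

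The remaining constructions turn polynomials into words. For non-zero $f=\sum_jf_jt^j\in\Z[t]$ we set
$$|f|:=\sum_j|f_j|+2\deg f.$$
An abelian normal subgroup of $G$ will be regarded as a $\Z[G]$-module via conjugation.

\begin{lemma}\label{doubling}
Let $\pi\colon F\to G$ be a homomorphism and $A\subset G$ an abelian normal subgroup. Let $x\in\gamma_g(F)$ and $y\in\pi^{-1}(A)$. Suppose that $0\neq f\in\Z[t]$ is divisible by $(t-1)^k$ and that $2^r\geq kg$. Then there is $z\in\gamma_{kg}(F)$ with
$$\pi(z)=f(\pi(x))^r\cdot\pi(y)\quad\text{and}\quad\ell(z)\leq|f|^r\max\{\ell(x),\ell(y)\}.$$
\end{lemma}
\begin{proof}
With $D=\deg f$, consider
$$y':=\prod_{j=0}^Dx^jy^{f_j}x^{-j}=y^{f_0}xy^{f_1}x\cdots xy^{f_D}x^{-D}.$$
Then $\pi(y')=f(\pi(x))\cdot\pi(y)$ and $\ell(y')\leq|f|\max\{\ell(x),\ell(y)\}$. Suppose $y\in\gamma_d(F)$. In the abelian group $\gamma_d(F)/\gamma_{2d}(F)$, the class of $y'$ is $f(x)$ applied to the class of $y$. Each factor $x-1$ acts as a commutator with $x$, and so raises the depth by at least $g$. Hence $y'\in\gamma_{\min\{2d,d+kg\}}(F)$. We obtain $z$ by applying the operation $y\mapsto y'$ a total of $r$ times.
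\end{proof}

The following pigeonhole argument is classical.

\begin{lemma}\label{pte}
For $k\geq2$ there are an integer $D=O(k^2\log k)$ and a polynomial $B$ of degree at most $D$ with coefficients in $\{-1,0,1\}$, such that $B(0)\neq0$ and $(t-1)^k$ divides $B$.
\end{lemma}
\begin{proof}
There are $2^{D+1}$ polynomials of degree at most $D$ with coefficients in $\{0,1\}$. Their first $k$ Taylor coefficients at $1$ are integers between $0$ and $(D+1)^k$. If $2^{D+1}>(D+2)^{k^2}$, then two of the polynomials share all these coefficients. Divide their difference by a suitable power of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We use the following consequence of work of Groves; see \cite[Sections 4 and 5]{breuillard}. If a finitely generated solvable group is not virtually nilpotent, then some subgroup of finite index maps onto a group $H\subset K\rtimes K^\times$ that is not virtually nilpotent, where $K$ is a field.

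It suffices to find a word that is not a law for $H$. Since $H$ is not abelian, it contains a non-trivial translation. Since $H$ is finitely generated and not virtually abelian, its image in $K^\times$ contains an element $\lambda$ of infinite order. Take $B$ from Lemma \ref{pte} with $k=n$. It is non-zero over $K$, so after replacing $\lambda$ by a power we have $B(\lambda)\neq0$.

Let $F$ be free on $x,y$. Send $x$ to an element of $H$ with linear part $\lambda$, and $y$ to a non-trivial translation. Lemma \ref{doubling} with $r=\lceil\log_2n\rceil$ gives $z\in\gamma_n(F)$ with non-trivial image and $\ell(z)\leq(3D+1)^r$.
\end{proof}

In a finite group the eigenvalue $\lambda$ is a root of unity, and we cannot avoid the zeros of $B$ by passing to a power. Instead we remove the unwanted zeros while controlling the size of the polynomial.

\begin{proposition}\label{cyclotomic}
Fix $s\geq1$ and $q\geq2$. For every $k\geq2$ there is $f\in\Z[t]$ such that
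\begin{enumerate}
\item[(i)] $(t-1)^k$ divides $f$,
\item[(ii)] $f$ is congruent modulo $q$ to a product of polynomials $\Phi_d$ with $\omega(d)<s$,
\item[(iii)] $\log|f|=O(k^{1/s}(\log k)^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $B$ and $D$ from Lemma \ref{pte}, and let $b_d$ be the multiplicity of $\Phi_d$ in $B$. We use a theorem of Borwein--Erd\'elyi--K\'os \cite{bek}: if a complex polynomial of degree at most $D$ has coefficients of modulus at most $1$ and constant term of modulus $1$, then it vanishes at $1$ to order $O(\sqrt D)$. Applied to $B(\zeta t)$ for roots of unity $\zeta$, this gives $\max_db_d=O(\sqrt D)$. Let $m$ be the least integer with $m^s>\max_db_d$ and put
$$L:=2(D+1)^{5m},\qquad\text{so that}\qquad\log L=O(k^{1/s}(\log k)^2).$$

Let $P$ be the space of real polynomials of degree at most $LD$, with the supremum norm $\|\cdot\|$ on the unit circle. For a monic divisor $u\in\Z[t]$ of $B$, define the covering radius
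$$\rho(u):=\sup_{v\in P\cap u\R[t]}\ \min_{v'\in P\cap u\Z[t]}\|v-v'\|.$$
We shall find a product $u$ of cyclotomic polynomials as in (ii), divisible by $(t-1)^k$, for which $\rho(u)\leq L^2$.

We first dispose of the roots of $B$ that are not roots of unity. The powers of such a root are distinct, so at most $D$ of them are roots of $B$. Hence, for some $1\leq a\leq D^2+1$, the monic greatest common divisor $u_0$ of $B(t)$ and $B(t^a)$ is a product of cyclotomic polynomials. It is divisible by $(t-1)^k$. Since $LD\geq D+aD$, B\'ezout's identity shows that the polynomials $t^iB(t)$ and $t^iB(t^a)$ lying in $P$ span $P\cap u_0\R[t]$. They belong to $u_0\Z[t]$ and have norm at most $D+1$. Rounding the coordinates in a basis chosen among them, we get
\begin{equation}\label{start}
\rho(u_0)\leq(LD+1)(D+1).
\end{equation}

If $\Phi_d$ divides $u_0$, then $d\leq2\varphi(d)^2\leq2D^2$. In particular, distinct roots of $u_0$ are at distance at least $D^{-4}$. The next lemma gives the cost of removing one cyclotomic factor. We write ${\rm N}$ for the norm from $\Q(\zeta)$ to $\Q$.

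\begin{lemma}\label{remove}
Suppose that $u\in\Z[t]$ is monic and $u\Phi_d$ divides $u_0$. Let $\zeta$ be a primitive $d$-th root of unity, $j\geq0$ the multiplicity of $\Phi_d$ in $u$, and
$$c:=\frac{u^{(j)}(\zeta)}{j!}\in\Z[\zeta]\setminus\{0\},\qquad\nu:=|{\rm N}(c)|^{1/\varphi(d)}.$$
Then $\rho(u)\leq\rho(u\Phi_d)+3D^3\nu\,(2/L)^j$.
\end{lemma}
\begin{proof}
For $v\in P\cap u\R[t]$ let $J(v)=(v^{(j)}(\eta)/j!)_\eta$, where $\eta$ runs over the conjugates of $\zeta$. This vector lies in the Minkowski space $\Q(\zeta)\otimes\R$, and $J$ maps $P\cap u\Z[t]$ onto the ideal $c\Z[\zeta]$.

The discriminant of $\Q(\zeta)$ has modulus at most $d^{\varphi(d)}$. By Minkowski's theorem, the ideal therefore contains an element $z\neq0$ all of whose conjugates have modulus at most $\sqrt d\,\nu$. The elements $z\zeta^i$ with $0\leq i<\varphi(d)$ form a real basis of the Minkowski space. So, after subtracting an element of $P\cap u\Z[t]$ from $v$, we may assume that
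$$|J(v)_\eta|\leq\tfrac12\varphi(d)\sqrt d\,\nu\leq D^2\nu\quad\text{for all }\eta.$$

Put $K_\eta(t)=L^{-1}\sum_{i=0}^{L-1}(t/\eta)^i$. Then $K_\eta(\eta)=1$, $\|K_\eta\|\leq1$ and $\|(t-\eta)K_\eta\|\leq2/L$. Define
$$h_\eta(t):=\big((t-\eta)K_\eta(t)\big)^j\cdot\prod_{\xi}\left(\frac{t-\xi}{\eta-\xi}\,K_\eta(t)\right),$$
where $\xi$ runs with multiplicity over the roots of $u\Phi_d$ different from $\eta$. This polynomial has degree at most $LD$, and its Taylor expansion at $\eta$ starts with $(t-\eta)^j$. Writing $\frac{t-\xi}{\eta-\xi}=1+\frac{t-\eta}{\eta-\xi}$ and using $L\geq2D^5$, we find
$$\|h_\eta\|\leq(2/L)^j(1+2D^4/L)^D\leq3\,(2/L)^j.$$
The polynomial $H=\sum_\eta J(v)_\eta h_\eta$ is real, by symmetry under complex conjugation, and $\|H\|\leq3D^3\nu(2/L)^j$. By construction $v-H\in P\cap u\Phi_d\R[t]$. Thus $v-H$ is within $\rho(u\Phi_d)$ of an element of $P\cap u\Z[t]$, and the lemma follows.
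\end{proof}

To use the lemma we need to estimate $\nu$. For $d'\neq d$ and $\zeta$ as above, set
$$r(d,d'):=\frac{\log|{\rm N}(\Phi_{d'}(\zeta))|}{\varphi(d)}\geq0.$$
If $r(d,d')\neq0$, then $\Phi_d$ and $\Phi_{d'}$ have a common root in some characteristic $p$. The order of this root is the prime-to-$p$ part of both $d$ and $d'$. Therefore
\begin{equation}\label{neighbours}
r(d,d')\neq0\quad\Longrightarrow\quad\omega(d')\geq\omega(d)-1.
\end{equation}
Suppose $b_d\geq1$. The Taylor coefficient of $B$ of order $b_d$ at $\zeta$ is a non-zero multiple of $\prod_{d'\neq d}\Phi_{d'}(\zeta)^{b_{d'}}$ in $\Z[\zeta]$. Its conjugates have modulus at most $(D+1)^{b_d+1}$. Taking norms gives
\begin{equation}\label{eigen}
\sum_{d'\neq d}b_{d'}\,r(d,d')\leq2b_d\log(D+1).
\end{equation}
Finally, $|{\rm N}(\Phi_d'(\zeta))|$ is the modulus of the discriminant. So for $u=\prod_{d'}\Phi_{d'}^{\mu_{d'}}$, the number $\nu$ in Lemma \ref{remove} satisfies
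\begin{equation}\label{nu}
\log\nu\leq j\log d+\sum_{d'\neq d}\mu_{d'}\,r(d,d').
\end{equation}

We now start from $u_0$ and remove factors in $s$ rounds. In round $i$, for each $d$ with $\omega(d)\geq i$, we remove copies of $\Phi_d$ one at a time until its multiplicity is at most $b_d/m^i$.

Consider a step in round $i$ that lowers the multiplicity of $\Phi_d$ from $j+1$ to $j$. Then $j+1>b_d/m^i$. By \eqref{neighbours}, every $d'$ with $r(d,d')\neq0$ has $\omega(d')\geq i-1$. Hence $\mu_{d'}\leq b_{d'}/m^{i-1}$, by the previous round if $i>1$ and trivially if $i=1$. From \eqref{eigen} and \eqref{nu} we obtain
$$\log\nu\leq j\log(2D^2)+\frac{2b_d}{m^{i-1}}\log(D+1)\leq5m(j+1)\log(D+1).$$
In other words, $\nu\leq(L/2)^{j+1}$. By Lemma \ref{remove}, the step increases $\rho$ by at most $2D^3L$.

There are at most $D$ steps in all. By \eqref{start}, the final polynomial $u$ satisfies
$$\rho(u)\leq(LD+1)(D+1)+2D^4L\leq L^2.$$
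It has no factor $\Phi_d$ with $\omega(d)\geq s$, since $b_d/m^s<1$. It is still divisible by $(t-1)^k$, since $\omega(1)=0$.

Choose $v\in P\cap u\Z[t]$ with $\|u/q-v\|\leq L^2$ and put $f:=u-qv$. Then (i) and (ii) hold, and $f\neq0$ because $u$ is monic. The degree of $f$ is at most $LD$ and its coefficients have modulus at most $qL^2$, which gives (iii).
\end{proof}

Property (ii) will be used in the following form. Let $p$ be a prime dividing $q$, and let $\xi$ be a root of unity in characteristic $p$ whose order has at least $s$ distinct prime factors. Then
\begin{equation}\label{nonvanishing}
f(\xi)\neq0,
\end{equation}
because the order of a root of $\Phi_d$ divides $d$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{sharp}(2)]
Let first $G={\rm AGL}_1(q)$. Send $x$ to multiplication by a generator $\xi$ of the multiplicative group, and $y$ to a non-trivial translation. Take $f$ from Proposition \ref{cyclotomic} with $k=n$, and apply Lemma \ref{doubling} with $r=\lceil\log_2n\rceil$. The resulting word has the required length, and its image is non-trivial by \eqref{nonvanishing}.

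Now let $G=W(q_1,\ldots,q_h)$, and put $s_i=\omega(q_i)$ and $k=\lceil n^{1/s}\rceil$. Let $F_i$ be free on $y_1,\ldots,y_i$. Define compatible homomorphisms $\pi\colon F_i\to W_i$ by sending $y_1$ to a generator of $W_1$, and $y_{i+1}$ to the element $1$ of the group ring $(\Z/q_{i+1})[W_i]$. We construct words $x_i\in F_i$ such that
$$\gamma_{F_i}(x_i)\geq k^{s_1+\cdots+s_{i-1}},\qquad\log\ell(x_i)=O(k(\log k)^3),$$
and such that the order of $\pi(x_i)$ is divisible by the product $Q_i$ of the primes dividing $q_i$.

We begin with $x_1=y_1$. Given $x_i$, apply Proposition \ref{cyclotomic} with the parameters $s_i$, $q_{i+1}$ and $k^{s_i}$. This yields $f$ with $\log|f|=O(k(\log k)^2)$. Let $x_{i+1}$ be the word that Lemma \ref{doubling} produces from $x_i$, $y_{i+1}$ and $f$, with $r=O(\log k)$. Its depth and length are as required, and
$$\pi(x_{i+1})=f(\pi(x_i))^r\in(\Z/q_{i+1})[W_i].$$
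Let $p$ be a prime dividing $q_{i+1}$. Since $p$ does not divide $Q_i$, there is a root of unity $\xi$ of order $Q_i$ in characteristic $p$. The assignment $\pi(x_i)\mapsto\xi$ defines a ring homomorphism on $(\Z/p)[\langle\pi(x_i)\rangle]$. By \eqref{nonvanishing}, the element $\pi(x_{i+1})$ is therefore non-zero modulo $p$, and its order is divisible by $p$. This completes the induction. The word $x_h$ lies in $\gamma_n(F_h)$ and is not a law for $G$.
\end{proof}

\section{Lower bounds for solvable groups}

For a subgroup $\Lambda\subset F$ we have $\gamma_n(\Lambda)\subset\gamma_n(F)$, but in general $\Lambda$ contains no term $\gamma_n(F)$ at all, even if it has finite index. We show that short words nevertheless pass from the lower central series of $F$ to that of $\Lambda$ when $F/\Lambda$ is finite and solvable. For $w\in\Lambda\setminus\{e\}$ let $\gamma_\Lambda(w)$ be its depth in the free group $\Lambda$. It is convenient to set $\gamma_\Lambda(w):=1$ if $w\notin\Lambda$.

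\begin{theorem}\label{transfer}
Let $\Lambda\subset F$ be a normal subgroup such that $F/\Lambda$ is finite and solvable. Then every $w\in F\setminus\{e\}$ satisfies
$$\gamma_F(w)\leq[F:\Lambda]\cdot\big(\log_2(4\ell(w))\big)^{s(F/\Lambda)}\cdot\gamma_\Lambda(w).$$
\end{theorem}
\begin{proof}
We use two standard facts, see \cite{mks}. First, rewriting an element of a subgroup in a Schreier basis does not increase its length. Second, consider the Magnus expansion, which sends each basis element $x$ of a free group to $1+X$ in a ring of non-commutative power series over $\Z$. The depth of $w\neq e$ is the least degree occurring in the expansion of $w-1$.

Write $\ell=\ell(w)$, and assume first that $Q=F/\Lambda$ has order $q=p^a>1$ with $p$ prime. Put $m=\lfloor\gamma_F(w)/q\rfloor$. We may assume $m\geq1$, as otherwise there is nothing to prove.

Let $I\subset\Z[F]$ and $J\subset\Z[\Lambda]$ be the augmentation ideals. The kernel of $\Z[F]\to\Z[Q]$ is $J\Z[F]=\Z[F]J$. The augmentation ideal of $(\Z/p)[Q]$ is nilpotent and has dimension $q-1$, so its $q$-th power is zero. Hence $I^q\subset p\Z[F]+J\Z[F]$, and
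$$w-1\in I^{qm}\subset\sum_{i=0}^mp^{m-i}J^i\Z[F].$$
In particular, $w-1$ vanishes in $(\Z/p)[Q]$, so $w\in\Lambda$. The projection $\Z[F]\to\Z[\Lambda]$ that discards the elements outside $\Lambda$ is left $\Z[\Lambda]$-linear and fixes $w-1$. Therefore
\begin{equation}\label{divisible}
w-1\in\sum_{i=0}^mp^{m-i}J^i.
\end{equation}

Now take the Magnus expansion with respect to a Schreier basis of $\Lambda$. Let $j=\gamma_\Lambda(w)$, and let $c\neq0$ be a coefficient of degree $j$ in the expansion of $w$. If $j\leq m$, then $p^{m-j}$ divides $c$ by \eqref{divisible}. On the other hand, the expansion is a product of at most $\ell$ series of the form $(1+X)^{\pm1}$. So $|c|$ is at most the coefficient of $z^j$ in $(1-z)^{-\ell}$, which is at most $\ell^j$. We conclude that $2^{m-j}\leq\ell^j$, and this is trivially true also for $j>m$. Thus $m\leq j\log_2(2\ell)$ and
$$\gamma_F(w)<q(m+1)\leq q\cdot\log_2(4\ell)\cdot\gamma_\Lambda(w).$$

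In general, choose a chain $F=\Lambda_0\supset\cdots\supset\Lambda_s=\Lambda$ with $s=s(F/\Lambda)$, in which each term is normal of prime power index in its predecessor. Equip each term with a Schreier basis relative to the basis of its predecessor. As long as $w\in\Lambda_i$, its length there is at most $\ell$, and so
$$\gamma_{\Lambda_i}(w)\leq[\Lambda_i:\Lambda_{i+1}]\cdot\log_2(4\ell)\cdot\gamma_{\Lambda_{i+1}}(w).$$
If $w\notin\Lambda_i$, this inequality holds by our convention. The theorem follows by combining these $s$ inequalities.
\end{proof}

\begin{corollary}\label{corol}
Let $G$ be a solvable group with a normal subgroup $N$ of finite index that is nilpotent of class at most $\kappa$, where $\kappa\geq1$. If $w\in\gamma_n(F)$ is not a law for $G$, then
$$n\leq\kappa\cdot[G:N]\cdot\big(\log_2(4\ell(w))\big)^{s(G/N)}.$$
\end{corollary}
\begin{proof}
Choose $\pi\colon F\to G$ with $\pi(w)\neq e$ and put $\Lambda=\pi^{-1}(N)$. Then $F/\Lambda$ embeds in $G/N$, and $\gamma_\Lambda(w)\leq\kappa$. Now apply Theorem \ref{transfer}.
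\end{proof}

This proves Theorem \ref{main}(3). The lower bounds in Theorem \ref{sharp} follow by taking for $N$ the Fitting subgroup, the base group of $W_h$, or the group of translations. In the second case we use $s(W_{h-1})\leq\omega(q_1)+\cdots+\omega(q_{h-1})$.

For a general finite solvable group, our bounds leave a gap between the exponents $1/s(G/{\rm Fit}(G))$ and $1/(h-1)$. In Theorem \ref{main}(2) we have no matching lower bound.

\begin{question}\label{question}
Does $\alpha_G$ grow faster than every polynomial for every solvable group $G$?
\end{question}

\section{Some applications}

\subsection{The lower central and the derived series}
The inclusion $F^{(r)}\subset\gamma_{2^r}(F)$ has a converse for short words, modulo powers. Let $F^m$ denote the subgroup generated by all $m$-th powers.

\begin{corollary}
Let $w_n\in\gamma_n(F)$ satisfy $\log\ell(w_n)\leq n^{o(1)}$. Then, for all $r,m\geq1$, we have $w_n\in F^{(r)}F^m$ for all large $n$. Equivalently, $w_n\to e$ in the pro-solvable topology.
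\end{corollary}
\begin{proof}
The group $F/F^{(r)}F^m$ is finitely generated, solvable and of finite exponent, hence finite. Apply Corollary \ref{corol}.
\end{proof}

Thus any sequence of words that improves on \cite{et,elk} must again be eventually a law for each finite solvable group. By Theorem \ref{sharp}, the bound $n^{o(1)}$ cannot be replaced by $n^\varepsilon$ for any $\varepsilon>0$. By Theorem \ref{main}(2) for $G=\Z\wr\Z$, the factor $F^m$ cannot be omitted.

\subsection{Brunnian words and subsequences}
A word in $n$ variables is \emph{Brunnian} if it becomes trivial in the free group whenever one variable is set to $e$. Every non-constant monomial in its Magnus expansion then involves all variables, so the word lies in $\gamma_n(F)$. Nested commutators of this kind are the means of computing conjunctions in Barrington's theorem on non-solvable groups \cite{barrington}. Barrington--Straubing--Th\'erien \cite{bst} conjectured that conjunctions require programs of stretched exponential length over every finite solvable group. Part (1) below gives such a bound for programs that come from Brunnian words. It says nothing about programs that use relations of the group.

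The \emph{$k$-deck} of a positive word is the multiset of its subsequences of length $k$.

\begin{corollary}
Let $G$ be a finite solvable group that is not nilpotent, and let $s=s(G/{\rm Fit}(G))$. There are $c,C>0$ such that the following hold for $n\geq2$.
\begin{enumerate}
\item A Brunnian word in $n$ variables that is not a law for $G$ has length at least $\exp(cn^{1/s})$.
\item If $C(\log n)^s\leq k\leq n$, then two positive words of length $n$ with the same $k$-deck have the same value under every substitution in $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{main}(3). For the second, the $k$-deck determines the $j$-deck for all $j\leq k$, and the multiplicities in these decks are the Magnus coefficients of degree at most $k$. So the two words $u,v$ satisfy $uv^{-1}\in\gamma_{k+1}(F)$, and Corollary \ref{corol} applies.
\end{proof}

For comparison, a deck of order $O(\sqrt n)$ determines the word itself \cite{kr}, while order $\exp(c\sqrt{\log n})$ does not always suffice \cite{ds}; see \cite{angal} for a recent account. Since $\Z\wr\Z$ contains a free subsemigroup, a positive answer to Question \ref{question} would show that order $n^{o(1)}$ suffices.

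\subsection{Almost laws for compact groups}
The comparison of integrality with size also applies to almost laws. Let $\mathbb F_2$ be the free group of rank two, fix $k\geq2$, and set
$$L_k(w):=\max\{\|w(u,v)-1\|\mid u,v\in{\rm SU}(k)\},$$
where $\|\cdot\|$ now denotes the operator norm. Let $\delta_k$ be the supremum of all $\delta$ such that $L_k(w)\leq\exp(-\ell(w)^\delta)$ for infinitely many $w\in\mathbb F_2$. It is known that $\delta_k\geq0.694\ldots$ \cite{elk} and $\delta_2\geq0.879\ldots$ \cite{yehuda}. Elkasapy and Thom \cite[Section 5.2]{et} asked for a direct relation between this analytic exponent and the girth of the lower central series. We show that $1/\delta_k$ is exactly the girth exponent of the corresponding filtration defined by $k\times k$ matrices.

For $w\neq e$, let $\nu_k(w)$ be the least degree of a non-zero homogeneous term of $w(1+X,1+Y)-1$, where $X,Y$ are generic complex $k\times k$ matrices. This number is finite, since ${\rm GL}_k(\mathbb C)$ is connected and contains a non-abelian free group. Clearly $\nu_k(w)\geq\gamma_{\mathbb F_2}(w)$. For $k=2$ it is the vanishing order studied in \cite{keren}.

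\begin{theorem}\label{almost}
Let $w\in\mathbb F_2\setminus\{e\}$ have length $\ell$, and put $\nu=\nu_k(w)$.
\begin{enumerate}
\item We have $L_k(w)\geq(6k\ell)^{-\nu}$.
\item There is $w'\neq e$ with $\ell(w')=O(\ell(\log2\ell)^2)$ and $L_k(w')\leq3^{-\nu}$.
\end{enumerate}
Consequently,
$$\delta_k=\limsup_{\ell(w)\to\infty}\frac{\log\nu_k(w)}{\log\ell(w)}.$$
\end{theorem}
\begin{proof}
(1) If $w\notin[\mathbb F_2,\mathbb F_2]$, then $L_k(w)=2$. Otherwise $w$ takes the same values on ${\rm U}(k)$ as on ${\rm SU}(k)$, and we may work in ${\rm U}(k)$.

Let $T(X,Y)$ be the homogeneous term of degree $\nu$. Its entries are polynomials with integer coefficients, not all zero. By Parseval's identity, $\|T(X,Y)\|\geq1$ for some $X,Y$ with entries of modulus one. Write $X=X_1+iX_2$ and $Y=Y_1+iY_2$ with skew-Hermitian matrices of norm at most $k$. By Bernstein's growth estimate, a polynomial of degree at most $\nu$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^\nu$ at $i$. Applying this to $z\mapsto T(X_1+zX_2,Y_1+zY_2)$, we find skew-Hermitian $X',Y'$ of norm at most $2k$ with $\|T(X',Y')\|\geq3^{-\nu}$.

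The function
$$t\mapsto w(\exp(tX'),\exp(tY'))-1=t^\nu T(X',Y')+O(t^{\nu+1})$$
is entire of exponential type at most $2k\ell$, and it is bounded by $L_k(w)$ on the real line. Bernstein's inequality for its $\nu$-th derivative gives $\nu!\cdot3^{-\nu}\leq(2k\ell)^\nu L_k(w)$.

(2) The proof of \cite[Theorem 5.2]{et} provides non-trivial words $u_n$ with $\ell(u_n)=O(4^n)$ and $L_k(u_n)\leq\exp(-c\,2^n)$ for some $c>0$. So there is $u\neq e$ of length $O((\log2\ell)^2)$ with $L_k(u)\leq1/(6\ell)$. Let $v$ be the conjugate of $u$ by a generator that does not commute with $u$. Then $u,v$ generate a free group of rank two, and $w':=w(u,v)$ is non-trivial.

Let $1+X$ and $1+Y$ be the values of $u$ and $v$ at a pair in ${\rm SU}(k)$. On the disc $|t|\leq3$, the function $w(1+tX,1+tY)-1$ is holomorphic and has norm at most $(1-\frac1{2\ell})^{-\ell}-1\leq1$. It vanishes to order at least $\nu$ at $0$. By the Schwarz lemma, its norm at $t=1$ is at most $3^{-\nu}$.

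The formula for $\delta_k$ follows from (1) and (2), since logarithmic factors do not affect the exponents.
\end{proof}

Whether $\delta_k=1$ remains open. By Theorem \ref{almost} it is a purely algebraic question about generic matrices.

\end{document}
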